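# Global weak solutions of the two-dimensional strong-slip equations, and of Korteweg fluids without the Bresch–Desjardins relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kitavtsev, Laurençot and Niethammer constructed global weak solutions of the one-dimensional strong-slip lubrication equations. They left the two-dimensional problem open because its viscous stress violates the Bresch–Desjardins relation. We solve this problem, including the free-film case, for all finite-energy data. More generally, we treat Navier–Stokes–Korteweg systems in dimension at most three whose degenerate viscosity tensor obeys only two-sided bounds. The main tool is an entropy estimate that needs no algebraic relation between the viscosities. We also justify the limits of zero Reynolds number and of zero and infinite slip length.

## 1. Introduction

### 1.1 The problem and previous results

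The strong-slip model for a film of height $h$ and velocity $u$ is

$$
\begin{aligned}
&\partial_th+\operatorname{div}(hu)=0,\\
&\mathrm{Re}\,[\partial_t(hu)+\operatorname{div}(hu\otimes u)]
=2\nu_0\operatorname{div}\big(h(Du+\operatorname{div}u\,I)\big)+h\nabla(\sigma\Delta h-\Pi(h))-\frac u\beta .
\end{aligned}\tag{1.1}
$$

Here $Du$ is the symmetric gradient and $\Pi(h)=h^{-3}-\alpha h^{-4}$. The constants $\mathrm{Re},\nu_0,\sigma,\alpha$ are positive. The slip length is $\beta\in(0,\infty]$, and $\beta=\infty$ describes a free film.

Kitavtsev, Laurençot and Niethammer [1, Theorem 3.3] proved global existence of weak solutions in dimension one. Their proof uses the Bresch–Desjardins (BD) entropy. For a stress $2\mu(h)Du+\lambda(h)\operatorname{div}u\,I$ in higher dimensions, this entropy requires

$$\lambda=2(h\mu'-\mu).\tag{BD}$$

In (1.1) we have $\mu=\nu_0h$ and $\lambda=2\nu_0h$, so (BD) fails. For this reason the two-dimensional problem is left open in [1, Section 6].

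The best multidimensional results for degenerate viscosities that I know are the following.

* **With (BD) and the capillary term $h\nabla\Delta h$.** For $\mu=h$ and $\lambda=0$, global weak solutions were obtained by Bresch, Desjardins and Lin [2] with test functions vanishing on the vacuum, by Bresch and Desjardins [3, 4] with drag, and by Antonelli and Spirito [5] without drag.
* **With (BD) and other capillary terms, or none.** Global weak solutions are constructed in [6, 7, 8, 9]. Large global strong solutions were recently obtained in [10, 11], under a further relation between capillarity and viscosity.
* **Without (BD).** For Korteweg fluids there are local and small-data results [12, 13, 14]. For large data, Bresch, Lacave and Szlenk [15] construct dissipative solutions of a non-Newtonian system with quantum capillarity. These are defined by a relative entropy inequality rather than by the equations.

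To my knowledge, global distributional solutions for general large data were not known for (1.1) in two dimensions, or for any multidimensional Korteweg system with degenerate viscosities violating (BD).

### 1.2 Setting

Let $\Omega=(\mathbb R/2\mathbb Z)^d$ with $d\in\{1,2,3\}$, and let $\Omega_T=(0,T)\times\Omega$. We write $\int$ for $\int_\Omega dx$, $\|\cdot\|$ for the norm of $L^2(\Omega)$, and $L^pX$ for $L^p(0,T;X)$ with arbitrary $T<\infty$. We study

$$
\begin{aligned}
&\partial_th+\operatorname{div}(hu)=0,\\
&R[\partial_t(hu)+\operatorname{div}(hu\otimes u)]=\nu\operatorname{div}(A(h)Du)+h\nabla(\Delta h-U'(h))-ru,
\end{aligned}\tag{1.2}
$$

with $R,\nu>0$ and $r\ge0$. For some $a\geq1$ we assume:

**(A)** $A(s)$ is a symmetric linear operator on symmetric matrices, smooth in $s>0$, and
$$\frac{s^2}{a(1+s)}|\xi|^2\le A(s)\xi:\xi\le a\,s(1+s)|\xi|^2 .$$

**(U)** $U\in C^\infty(0,\infty)$, $U\ge0$, $U''\ge-a$, and the pressure $P(s)=sU'(s)-U(s)$ satisfies $|P|\le a(1+U)$.

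Set $A(0)=0$ and $U(0)=\lim_{s\to0}U(s)\in[0,\infty]$. Call $U$ *regular* if $U(0)<\infty$. Call it *repulsive* if $\liminf_{s\to0}s^3U''(s)>0$, in which case $U(0)=\infty$.

Hypothesis (A) allows anisotropy. It includes all power laws $\mu=\mu_0h^q$, $\lambda=\lambda_0h^q$ with $1\le q\le2$, $\mu_0>0$ and $2\mu_0+d\lambda_0>0$. The potentials $0$ and $s^\gamma$, $\gamma>1$, are regular.

Since $h$ may vanish, we define derivatives on the wet set $\{h>0\}$. Let $0\le h\in L^\infty H^1$. A vector field $v$ has *wet gradient* $V$ if $V=0$ on $\{h=0\}$, both $v$ and $V$ are square integrable on each set $\Omega_T\cap\{\delta\le h\le1/\delta\}$, and

$$\nabla(b(h)v)=b(h)V+b'(h)\,v\otimes\nabla h\quad\text{in distributions, for all }b\in C_c^\infty(0,\infty).\tag{1.3}$$

This determines $V$. We write $\nabla u$ and $\nabla^2h$ for the wet gradients of $u$ and $\nabla h$, and form $Du$, $\operatorname{div}u$ and $\Delta h$ from them.

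For smooth $h$ we have $h\nabla\Delta h=\operatorname{div}K$, where
$$K=\big(h\Delta h+\tfrac12|\nabla h|^2\big)I-\nabla h\otimes\nabla h .$$
Put $\Sigma=\nu A(h)Du+K$ and $P_b(s)=\int_1^sb(z)P'(z)\,dz$. Multiplying the momentum equation by $b(h)$ gives

$$R\,\partial_t(b(h)hu)+\operatorname{div}F_b+f_b=0,\tag{M$_b$}$$

where
$$
\begin{aligned}
F_b&=R\,b(h)\,hu\otimes u-b(h)\Sigma+P_b(h)I,\\
f_b&=R\,b'(h)h^2u\operatorname{div}u+b'(h)\Sigma\nabla h+r\,b(h)u .
\end{aligned}
$$

We say that $(\mathrm M_b)$ *holds* if $b(h)hu$, $F_b$ and $f_b$ lie in $L^1(\Omega_T)$ for all $T$, and
$$\int_0^\infty\!\!\int\big(R\,b(h)hu\cdot\partial_t\psi+F_b:\nabla\psi-f_b\cdot\psi\big)\,dt+R\int b(h_0)h_0u_0\cdot\psi(0)=0$$
for all $\psi\in C_c^\infty([0,\infty)\times\Omega)^d$. With $b\equiv1$, $(\mathrm M_1)$ is the usual weak form of the momentum equation.

Finally, with $g=g(h)=h/(1+h)$, define

$$
\begin{aligned}
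E&=\int\Big(\frac R2h|u|^2+\frac12|\nabla h|^2+U(h)\Big),\\
\mathcal V&=\int\big(\nu A(h)Du:Du+r|u|^2\big),\\
\mathcal Q&=\int\Big(g|\nabla^2h|^2+\frac{|\nabla h|^4}{(1+h)^2}\Big),\\
\mathcal D&=\mathcal Q+\int_{\{h>0\}}\big(Rhg|\nabla u|^2+g\,(U''(h)+a)|\nabla h|^2\big).
\end{aligned}
$$

### 1.3 New results

**Theorem 1.** Assume (A) and (U). Let $0\le h_0\in H^1(\Omega)$ have mean $\bar h>0$, and let $u_0$ be measurable with $E_0=E(h_0,u_0)<\infty$. Then there is a pair $(h,u)$, with $0\le h\in C([0,\infty);L^2)\cap L^\infty H^1$, such that $u$ and $\nabla h$ have wet gradients and the following hold.

**(a)** The continuity equation holds in distributions, $h(0)=h_0$, and $(\mathrm M_b)$ holds for every $b\in C_c^\infty(0,\infty)$.

**(b)** For almost every $t$ and every $T$,
$$E(t)+\int_0^t\mathcal V\le E_0,\qquad \int_0^T\mathcal D\le C(a,\bar h)\,E_0\Big(1+\nu+\frac R\nu+\sqrt{rT}+T\Big).\tag{1.4}$$

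**(c)** The pair is a global distributional solution of (1.2), that is, $(\mathrm M_1)$ holds, in each of these cases:

* (i) $U$ is regular and $r>0$;
* (ii) $U$ is repulsive, and either $r>0$ or $A(s)\ge s/a$ for all $s$.

In both cases $\nabla(hu)=h\nabla u+u\otimes\nabla h$ and $\nabla(h\nabla h)=h\nabla^2h+\nabla h\otimes\nabla h$ in distributions.

Case (i) includes the two-dimensional shallow-water equations with surface tension, linear friction and the physically derived stress $2h(Du+\operatorname{div}u\,I)$ of [16]. Dry regions are allowed. We do not need the assumption $\nabla\sqrt{h_0}\in L^2$ of the BD theory.

**Corollary 2.** For $d\le3$, every $\beta\in(0,\infty]$ and all finite-energy data, (1.1) has a global distributional solution satisfying the energy inequality, with $h>0$ almost everywhere and
$$h\in L^\infty H^1\cap L^2W^{2,3/2},\qquad h^{-1}\in L^\infty L^3\cap L^2H^1,\qquad u\in L^2W^{1,6/5}.$$
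The same holds on $(0,1)^d$ with $u\cdot \mathbf n=0$, $\partial_{\mathbf n}h=0$ and zero tangential stress. For $d=1$ this recovers [1, Theorem 3.3].

**Theorem 3.** Assume (A) and (U), with $U$ repulsive and $A(s)\ge s/a$. Let $(h_n,u_n)$ have the properties in Theorem 1, with parameters $(R_n,\nu_n,r_n)$ and data $(h_0,u_{0,n})$ of bounded energy. In each case below, along a subsequence, $h_n\to h$ in $C([0,T];L^2)\cap L^2H^1$ and $h_nu_n\rightharpoonup hu$.

**(a)** If $R_n,\nu_n,u_{0,n}$ are fixed and $r_n\to0$, then $(h,u)$ has the properties in Theorem 1 with $r=0$.

**(b)** If $r_n=r>0$, $R_n\to0$, $\nu_n\to\nu\ge0$ and $\sup R_n/\nu_n<\infty$, then $h(0)=h_0$ and, in distributions,
$$\partial_th+\operatorname{div}(hu)=0,\qquad ru=\operatorname{div}\big(\nu A(h)Du+K\big)-\nabla P(h).$$
For $\nu>0$, $Du$ is defined by the symmetric part of (1.3). For $\nu=0$ the viscous term is absent.

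For (1.1), part (a) is the limit $\beta\to\infty$, and part (b) contains the limit $\mathrm{Re}\to0$. Part (b) also contains $\beta\to0$. Indeed, passing to $(h,u/\beta)(t/\beta,x)$ replaces $(R,\nu,r)$ by $(\beta^2R,\beta\nu,\beta r)$ and preserves (1.4) when $\beta\le1$. The limit is a weak solution of the intermediate-slip equation
$$\partial_th+\operatorname{div}\big(h^2\nabla(\sigma\Delta h-\Pi(h))\big)=0.$$

The results have two limitations. Positive surface tension is essential, so the limit $\sigma\to0$ of [1] is not extended. Also, for regular $U$ and $r=0$ we obtain the momentum equation only on the wet set. In that situation [5] proves more for the particular viscosity $\mu=h$, $\lambda=0$.

### 1.4 Method

The BD entropy comes from the multiplier $\nabla\log h$, and (BD) makes the resulting viscous term a time derivative. We use $\nabla\log(1+h)$ instead and absorb the viscous term into the capillary term. This works because $g$ is concave, which makes the capillary term coercive, and vanishes linearly at $h=0$, which makes the weights match.

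To preserve the estimate under approximation, we alternate local strong solutions with a heat flow that runs only while its own dissipation is large.

Several ingredients are borrowed. The integrations by parts in Lemma 4 come from the theory of thin-film entropies [17], whose relation to the BD entropy is studied in [18]. An auxiliary singular pressure is used in [4]. Localization in $h$ is used in [2, 5, 8].

## 2. The entropy estimate

In this section $c,C>0$ depend only on $a$ and $\bar h$. Put
$$m=hu,\qquad w=\nabla\log(1+h),\qquad G=h-\log(1+h),\qquad J=\int m\cdot w .$$
Then $G'=g$ and $hw=\nabla G=g\nabla h$. Concavity and monotonicity of $g$, and the Cauchy–Schwarz inequality, give

$$\tfrac12hg\le G\le hg,\qquad R\int|m||w|\le\sqrt R\,E.\tag{2.1}$$

**Lemma 4.** For positive $h\in H^3(\Omega)$,

$$-\int g\nabla h\cdot\nabla\Delta h=\frac13\int g|\Delta h|^2+\frac23\int g|\nabla^2h|^2+\frac23\int\frac{|\nabla h|^4}{(1+h)^3}\ \ge\ c\,\mathcal Q,\tag{2.2}$$

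$$\int h(1+h)|\nabla w|^2\le2\mathcal Q,\qquad \mathcal Q+\int\frac{|\nabla h|^4}{h^2}\le C\|\Delta h\|^2.\tag{2.3}$$

*Proof.* Let
$$N=\operatorname{div}(|\nabla h|^2\nabla h)=|\nabla h|^2\Delta h+2\nabla^2h(\nabla h,\nabla h).$$
Then $|N|\le4|\nabla h|^2|\nabla^2h|$, and for smooth $f$,

$$\int f(h)N=-\int f'(h)|\nabla h|^4.\tag{2.4}$$

Two different integrations by parts show that the left side of (2.2) equals each of
$$\int g|\Delta h|^2+\int g'|\nabla h|^2\Delta h,\qquad \int g|\nabla^2h|^2+\int g'\nabla^2h(\nabla h,\nabla h).$$
Take one third of the first and two thirds of the second. Apply (2.4) with $f=g'$, noting that $g''=-2(1+h)^{-3}$. This proves the identity in (2.2).

With $f(s)=s/(1+s)^2$, (2.4) and Young's inequality give
$$
\begin{aligned}
\int\frac{|\nabla h|^4}{(1+h)^2}&=2\int\frac{|\nabla h|^4}{(1+h)^3}+\int\frac{gN}{1+h}\\
&\le2\int\frac{|\nabla h|^4}{(1+h)^3}+\frac12\int\frac{|\nabla h|^4}{(1+h)^2}+8\int g|\nabla^2h|^2 .
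\end{aligned}
$$
This proves the inequality in (2.2).

The first bound in (2.3) follows from $\nabla w=(1+h)^{-1}\nabla^2h-w\otimes w$. With $f(s)=1/s$, (2.4) gives $\int|\nabla h|^4/h^2\le16\|\nabla^2h\|^2=16\|\Delta h\|^2$, which implies the second. ∎

Call $(h,m)$ *strong* on a compact time interval if $h$ is continuous and positive there, and
$$h\in L^2_tH^3_x\cap H^1_tH^1_x,\qquad m\in L^2_tH^2_x\cap H^1_tL^2_x .$$
Then $(h,m)$ is continuous in time with values in $H^2\times H^1$. Since $d\le3$, the fields $u$, $w$ and $\nabla G$ have the same regularity as $m$. This justifies the computations below.

For $\varepsilon>0$ set $U_\varepsilon(s)=U(s)+\varepsilon s^{-8}$ and $E_\varepsilon=E+\varepsilon\int h^{-8}$. Let $(1.2)_\varepsilon$ be the system (1.2) with $U_\varepsilon$ in place of $U$. The symbols $P$ and $\mathcal D$ always refer to $U$.

**Proposition 5.** A strong solution of $(1.2)_\varepsilon$ satisfies $E_\varepsilon'=-\mathcal V$ and

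$$RJ'+c\,\mathcal D\le C\Big(\nu+\frac R\nu\Big)\mathcal V+CE+\sqrt{2rE\mathcal V}.\tag{2.5}$$

*Proof.* Multiplying the momentum equation by $u$ gives the energy identity.

Let $\dot u=\partial_tu+(u\cdot\nabla)u$. We have $J=\int u\cdot\nabla G$ and
$$\partial_tG=-\operatorname{div}(Gu)-(hg-G)\operatorname{div}u.$$
Therefore
$$
\begin{aligned}
\int\partial_tu\cdot\nabla G&=\int h\dot u\cdot w+\int G\,(\partial_iu_j\partial_ju_i+u\cdot\nabla\operatorname{div}u),\\
\int u\cdot\nabla\partial_tG&=-\int G\,u\cdot\nabla\operatorname{div}u+\int(hg-G)(\operatorname{div}u)^2 .
\end{aligned}
$$
Add these, use $\partial_iu_j\partial_ju_i=2|Du|^2-|\nabla u|^2$, and substitute the momentum equation for $Rh\dot u$. We obtain

$$
\begin{aligned}
&RJ'-\int g\nabla h\cdot\nabla\Delta h+R\int G|\nabla u|^2+\int gU_\varepsilon''(h)|\nabla h|^2\\
&\quad=R\int\big(2G|Du|^2+(hg-G)(\operatorname{div}u)^2\big)-\nu\int A(h)Du:\nabla w-r\int u\cdot w .
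\end{aligned}
$$

By (2.1), (2.2) and $U_\varepsilon''\ge U''$, the left side is at least $RJ'+c\mathcal D-2aE$.

By (2.1) and the lower bound in (A), the first term on the right is at most $C(R/\nu)\mathcal V$. By the upper bound in (A) and (2.3), the second is at most
$$\nu\Big(\int A(h)Du:Du\Big)^{1/2}(2a\mathcal Q)^{1/2}\le\frac c2\mathcal Q+C\nu\mathcal V .$$
The third is at most $r\|u\|\|\nabla h\|\le\sqrt{2rE\mathcal V}$. ∎

We also use the linear *smoothing flow*

$$\partial_th=\Delta h+\bar h-h,\qquad\partial_tm=\Delta m.\tag{2.6}$$

For data in $H^2\times H^1$ with $h$ positive and of mean $\bar h$, its solution is global and strong, and $h$ keeps mean $\bar h$. Define
$$\mathcal H=R\int h|\nabla u|^2+\frac{R\bar h}2\|u\|^2+\|\Delta h\|^2+\int(U''(h)+a)|\nabla h|^2+8\varepsilon\bar h\int h^{-9}.$$

**Proposition 6.** Along (2.6),

$$E_\varepsilon'+\mathcal H\le8aE_\varepsilon,\qquad RJ'+\mathcal D\le C(1+\sqrt R)(\mathcal H+E).\tag{2.7}$$

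*Proof.* First,
$$\frac d{dt}\int\frac{|m|^2}{2h}=\int u\cdot\Delta m-\frac12\int|u|^2\partial_th=-\int h|\nabla u|^2-\frac12\int(\bar h-h)|u|^2 .$$
Next, $\frac12\frac d{dt}\|\nabla h\|^2\le-\|\Delta h\|^2$ and
$$\frac d{dt}\int h^{-8}\le-8\bar h\int h^{-9}+8\int h^{-8}.$$
Finally, by $U''\ge-a$ and Poincaré's inequality,
$$
\begin{aligned}
\frac d{dt}\int U(h)&=-\int U''(h)|\nabla h|^2-\int(U'(h)-U'(\bar h))(h-\bar h)\\
&\le-\int(U''(h)+a)|\nabla h|^2+2a\|\nabla h\|^2 .
\end{aligned}
$$
Together these prove the first inequality.

For the second, note that $\Delta h/(1+h)=\operatorname{div}w+|w|^2$. Hence
$$\partial_tw=\Delta w+2(\nabla w)w-\frac{1+\bar h}{1+h}\,w .$$
Since $\nabla h=(1+h)w$, we also have
$$h\big(\Delta w+(\nabla w)w\big)=\operatorname{div}(h\nabla w)-\tfrac12\nabla|w|^2.$$
It follows that
$$J'=-2\int h\nabla u:\nabla w+\int|w|^2\operatorname{div}u-\int\frac{1+\bar h}{1+h}\,m\cdot w .$$
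Now $|w|^4/h\le|\nabla h|^4/h^2$. So (2.1) and (2.3) give
$$R|J'|\le CR\|\sqrt h\nabla u\|\|\Delta h\|+C\sqrt RE\le C\sqrt R(\mathcal H+E).$$
Also $\mathcal D\le C\mathcal H$ by (2.3). ∎

## 3. Local strong solutions

Results of the following type are known [12, 13]. We prove the exact form we need. Write $Z=(\nabla h,m)$.

**Lemma 7.** Fix $R,\nu,r,A,U,\varepsilon$. For every $L\ge1$ there is $\tau>0$ with the following property. If $L^{-1}\le h^0\le L$ and $\|(\nabla h^0,m^0)\|_{H^1}\le L$, then $(1.2)_\varepsilon$ has a strong solution on $[0,\tau]$ with data $(h^0,m^0)$, and $h(t,x)\ge h^0(x)/2$.

*Proof.* After division by $h$, the system reads

$$\partial_th=-\operatorname{div}m,\qquad\frac Rh\partial_tm=\nabla\Delta h+\operatorname{div}(A_1(h)Dm)+\Phi,\tag{3.1}$$

where $A_1(s)=\nu s^{-2}A(s)$. The term $\Phi$ is a sum of products of the types $Z\,\nabla Z$, $ZZZ$ and $Z$, with coefficients smooth in $h>0$.

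Seek $h$ and $m$ as trigonometric polynomials of a fixed degree, and project the second equation and the data onto that space. This gives an ODE as long as $h>0$. Take the degree so large that $\|h(0)-h^0\|_\infty\le1/(8L)$.

For $\Lambda>L$, to be chosen, work on the maximal interval on which

$$\|h-h^0\|_\infty<\frac1{2L},\qquad\|Z\|_{H^1}<\Lambda.\tag{3.2}$$

Below, $c$ and $C$ may depend on $L$ and the coefficients, while $C_\Lambda$ may also depend on $\Lambda$. None depends on the degree.

Put $X=1+\|\nabla^2Z\|$ and $\Theta=|Z||\nabla Z|+|Z|^3+|Z|$. Then $|\Phi|\le C\Theta$. Sobolev embedding and interpolation give
$$\|\nabla Z\|_{L^3}+\|\Theta\|\le C_\Lambda X^{1/2}.$$
Testing (3.1) with $\partial_tm$ gives $\|\partial_tm\|\le C_\Lambda X$. Consequently

$$\int\Theta\,(|\nabla^2Z|+|\partial_tm|)+\int|\nabla Z|^3\le C_\Lambda X^{3/2}.\tag{3.3}$$

In the next two computations, (3.3) bounds the terms containing $\Phi$ and every term in which a space or time derivative falls on $1/h$ or $A_1(h)$.

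Test with $-\Delta m$. Use $\int\nabla\Delta h\cdot\Delta m=\frac12\frac d{dt}\|\Delta h\|^2$ and Korn's inequality $\|\nabla v\|^2\le2\|Dv\|^2$ for $v=\partial_km$. This yields
$$\frac12\frac d{dt}\int\Big(\frac Rh|\nabla m|^2+|\Delta h|^2\Big)+c\|\nabla^2m\|^2\le C_\Lambda X^{3/2}.$$

Next let $Y_1=\int\frac Rh\operatorname{div}m\,\Delta h$. Up to terms bounded by (3.3),
$$\int\frac Rh\partial_tm\cdot\nabla\Delta h=-Y_1'+\int\frac Rh|\nabla\operatorname{div}m|^2 .$$
Testing with $\nabla\Delta h$ therefore gives
$$Y_1'+\tfrac12\|\nabla\Delta h\|^2\le C\|\nabla^2m\|^2+C_\Lambda X^{3/2}.$$

For small $\eta>0$, independent of $\Lambda$, the functional
$$Y=\|m\|^2+\frac12\int\Big(\frac Rh|\nabla m|^2+|\Delta h|^2\Big)+\eta Y_1$$
satisfies $c\|Z\|_{H^1}^2\le Y\le C\|Z\|_{H^1}^2$ and $Y'+cX^2\le C_\Lambda X^{3/2}$. By Young's inequality,
$$\|Z(t)\|_{H^1}^2+\int_0^tX^2\le C_1L^2+C_\Lambda t,$$
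where $C_1\ge1$ is independent of $\Lambda$. Moreover,
$$\|h(t)-h(0)\|_\infty\le C\|h(t)-h(0)\|^{1/4}\|h(t)-h(0)\|_{H^2}^{3/4}\le C_\Lambda t^{1/4}.$$
Choose $\Lambda^2=4C_1L^2$. Then (3.2) persists up to a time $\tau>0$ that depends only on $L$ and the coefficients.

On $[0,\tau]$ the fields $Z$ are bounded in $L^2_tH^2_x\cap H^1_tL^2_x\cap L^\infty_tH^1_x$. Let the degree tend to infinity. By the Aubin–Lions lemma, a subsequence of $Z$ converges in $L^2_tH^1_x$, and $h$ converges uniformly. The terms $\Phi$ are bounded in $L^2$ and converge almost everywhere along a further subsequence. So the limit is a strong solution of (3.1), and $|h-h^0|\le1/(2L)\le h^0/2$. ∎

## 4. Approximate solutions

### 4.1 Construction

Let $h_{0,n}=e^{\Delta/n}h_0>0$ and $m_{0,n}=e^{\Delta/n}(h_0u_0)$. Choose $0<\varepsilon=\varepsilon_n\le n^{-9}$ with $\varepsilon_n\int h_{0,n}^{-8}\le1/n$. Let $E_n$ be the value of $E_\varepsilon$ at these data. Jensen's inequality for the convex functions $|m|^2/h$ and $U(h)+ah^2/2$ shows that
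$$\limsup_{n\to\infty} E_n\le E_0 .$$

Starting from $(h_{0,n},m_{0,n})$, repeat the following two steps on consecutive time intervals.

1. Follow (2.6) until the first time at which $\mathcal H\le n+16aE_\varepsilon$. This step may have length zero.
2. Follow a strong solution of $(1.2)_\varepsilon$, given by Lemma 7, for a fixed time $\tau_n>0$.

During step 1, (2.7) gives $E_\varepsilon'\le-\mathcal H/2\le-n/2$, so the step ends in finite time. Since $E_\varepsilon$ is nonincreasing in both steps, each step 2 starts with
$$\mathcal H\le n+16aE_n,\qquad\varepsilon\int h^{-8}\le E_n .$$

The first inequality bounds $h$ in $H^2$, and hence in $C^{1/2}$ by some $L_1=L_1(n)$. If $\delta=\min h$, then $h\le2\delta$ on a ball of radius $\min\{1,(\delta/L_1)^2\}$. Thus
$$\int h^{-8}\ge c\,\delta^{-8}\min\{1,(\delta/L_1)^6\},$$
which bounds $\delta$ from below. The bound on $\mathcal H$ then controls $u$ and $m$ in $H^1$.

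So Lemma 7 applies with the same $L$ at every repetition, and this fixes $\tau_n$. We obtain a pair $(h_n,m_n)$ that is strong on every interval $[0,T]$. Put $u_n=m_n/h_n$.

### 4.2 Uniform bounds

Let $S_n$ be the set of times spent in step 1. For all $t$,

$$E_\varepsilon(t)+\int_{[0,t]\setminus S_n}\mathcal V+\frac12\int_{[0,t]\cap S_n}\mathcal H\le E_n.\tag{4.1}$$

Since $\mathcal H\ge n$ on $S_n$,

$$|S_n|\le\frac{2E_n}n,\qquad\int_{S_n}\mathcal H^{1/2}\le\frac{2E_n}{\sqrt n}.\tag{4.2}$$

Integrate (2.5) off $S_n$ and the second inequality of (2.7) on $S_n$, where $E\le\mathcal H$. The function $J$ is continuous at the switching times. Using (2.1), (4.1) and $2\sqrt R\le\nu+R/\nu$, we get

$$\int_0^T\mathcal D(h_n,u_n)\le C(a,\bar h)E_n\Big(1+\nu+\frac R\nu+\sqrt{rT}+T\Big).\tag{4.3}$$

From now on constants may depend on the fixed parameters, the data and $T$, but not on $n$. The definition of $\mathcal H$ and (4.1) give, with the times in $S_n$ included,

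$$r\iint_{\Omega_T}|u_n|^2+\iint_{\Omega_T\cap\{h_n\le1\}}A(h_n)Du_n:Du_n\le C.\tag{4.4}$$

At the start of each step 2 we have $\varepsilon\int h_n^{-9}\le Cn$. During the step, $h_n$ drops pointwise by at most a factor two. Hölder's inequality therefore gives

$$\varepsilon\int h_n^{-8}\le C\varepsilon^{1/9}n^{8/9}\le Cn^{-1/9}\qquad\text{for }t\notin S_n.\tag{4.5}$$

### 4.3 Consistency

The momenta $m_n$ are bounded in $L^\infty L^{3/2}$, and
$$\partial_th_n+\operatorname{div}m_n=1_{S_n}(\Delta h_n+\bar h-h_n+\operatorname{div}m_n).$$
Hence $\partial_th_n$ is bounded in $L^\infty H^{-2}$, and the right side tends to zero in $L^1H^{-2}$.

Fix a smooth $\theta:[0,\infty)\to[0,1]$ with $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty)$. For $k\ge2$ put
$$\theta_k(s)=\theta(s/k),\qquad\chi_k(s)=\theta(s/k)-\theta(ks).$$
Then $\chi_k\in C_c^\infty(0,\infty)$, $0\le\chi_k\le1$, $\chi_k=1$ on $[2/k,k]$, and $|s\theta_k'|+|s\chi_k'|\le C$.

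Call $b$ *admissible* if $b\in C_c^\infty(0,\infty)$, or if we are in case (i) and $b=\theta_k$. Since $P'=sU''\ge-as$, we have $|P'|\le P'+2as$. Therefore

$$|P_b(s)|\le C\|b\|_\infty(1+U(s)+s^2).\tag{4.6}$$

For admissible $b$, the function $P_b$ is bounded and continuous on $[0,\infty)$.

**Claim.** For admissible $b$, the pair $(h_n,u_n)$ satisfies $(\mathrm M_b)$ up to errors in $F_b$, $f_b$ and the initial value that tend to zero in $L^1$.

*Proof.* The initial values converge by construction. Off $S_n$ the only error is the auxiliary pressure. It is bounded by $C_b\,\varepsilon(1+h_n^{-8})$, so (4.5) applies.

On $S_n$, dropping the index $n$,
$$\partial_t(b(h)m)=\operatorname{div}(b(h)\nabla m)-b'(h)(\nabla m)\nabla h+b'(h)m(\Delta h+\bar h-h).$$
Recall that $\nabla m=h\nabla u+u\otimes\nabla h$, that $b$ has bounded support, and that $b'$ is supported away from zero. So $b(h)\nabla m$, the last two terms above, $F_b$ and $f_b$ are all bounded pointwise by
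$$C_b\big(1+\sqrt h|u|+|\nabla h|\big)\Big(1+|u|+\sqrt h|\nabla u|+|\Delta h|+\frac{|\nabla h|^2}h\Big).$$
The first factor is bounded in $L^2(\Omega)$ by the energy. By (2.3), the second has norm at most $C\mathcal H^{1/2}$. The claim follows from (4.2). ∎

## 5. Compactness

We use the following form of the Aubin–Lions lemma [19, Corollary 4]. Let $X_0\Subset X_1\subset X_2$ be Banach spaces.

* A set bounded in $L^2X_0$, with time derivatives bounded in $L^1X_2$, is relatively compact in $L^2X_1$.
* A set bounded in $L^\infty X_0$, with time derivatives bounded in $L^2X_2$, is relatively compact in $C([0,T];X_1)$.

We also use that weak $L^2$ convergence survives multiplication by a uniformly bounded sequence converging almost everywhere. Subsequences are chosen diagonally in $T$ and are not relabelled.

**Lemma 8.** Let $h_n\ge0$ be bounded in $L^\infty H^1$, with $\partial_th_n$ bounded in $L^2H^{-2}$. Suppose that $\nabla h_n$ has a wet gradient and $\int_0^T\mathcal Q(h_n)\le C$. Then

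$$\iint_{\Omega_T\cap\{h_n\le\delta\}}\big(|\nabla h_n|^2+|K_n|\big)\le C\sqrt\delta\qquad(0<\delta\le1).\tag{5.1}$$

Along a subsequence, $h_n\to h$ in $C([0,T];L^2)\cap L^2H^1$, the field $\nabla h$ has a wet gradient, and $\int_0^T\mathcal Q(h)\le\liminf\int_0^T\mathcal Q(h_n)$. For every $b\in C_c^\infty(0,\infty)$, we have $b(h_n)K_n\rightharpoonup b(h)K$ in $L^2(\Omega_T)$.

*Proof.* Let $\zeta(s)=\delta s/(\delta+s)$. Take the trace of (1.3) with $v=\nabla h_n$ and $b=\zeta\chi_k$, and integrate over $\Omega$. The derivatives $(\zeta\chi_k)'$ are bounded uniformly in $k$, and $\nabla h_n=0$ almost everywhere on $\{h_n=0\}$. Letting $k\to\infty$ gives
$$\int\zeta'(h_n)|\nabla h_n|^2=-\int\zeta(h_n)\Delta h_n\le C\sqrt{\delta\,\mathcal Q(h_n)},$$
because $\zeta^2\le2\delta g$. On $[0,\delta]$ we have $\zeta'\ge1/4$ and $s^2\le2\delta g(s)$. This proves (5.1).

By Aubin–Lions, we may assume $h_n\to h$ in $C([0,T];L^2)$ and almost everywhere. Fix $k$ and let $\tilde\chi_k$ be a primitive of $\chi_k$. By (1.3), $\tilde\chi_k(h_n)$ is bounded in $L^2H^2$. It converges in $L^2L^2$, hence in $L^2H^1$. Thus
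$$\chi_k(h_n)\nabla h_n\to\chi_k(h)\nabla h\quad\text{in }L^2(\Omega_T).$$
The bound in $L^\infty L^6$ gives
$$\iint_{\{h_n>k\}}|\nabla h_n|^2\le C\Big(\iint_{\{h_n>k\}}(1+h_n)^2\Big)^{1/2}\le Ck^{-2}.$$
Together with (5.1), this shows that $(1-\chi_k(h_n))\nabla h_n\to0$ in $L^2$ as $k\to\infty$, uniformly in $n$. So $\nabla h_n\to\nabla h$ in $L^2(\Omega_T)$, and we may assume convergence almost everywhere.

Let $W$ be a weak $L^2$ limit of $\sqrt{g(h_n)}\nabla^2h_n$. Define $\nabla^2h=W/\sqrt{g(h)}$ on $\{h>0\}$, and $\nabla^2h=0$ elsewhere. Then $b(h_n)\nabla^2h_n\rightharpoonup b(h)\nabla^2h$, and (1.3) passes to the limit. The bound on $\mathcal Q$ follows from weak lower semicontinuity and Fatou's lemma.

Finally, $b(h_n)\nabla h_n\otimes\nabla h_n$ converges in $L^1$ and is bounded in $L^2$. This gives the convergence of $b(h_n)K_n$. ∎

**Lemma 9.** Fix $R,\nu>0$ and let $r_n\to r$. Let $h_n$ be as in Lemma 8, and let $u_n$ have wet gradients. Suppose that $E(h_n,u_n)$ is bounded in $L^\infty(0,T)$ and $\mathcal D(h_n,u_n)$ in $L^1(0,T)$. Suppose that, for each $b\in C_c^\infty(0,\infty)$, $(\mathrm M_b)$ holds with $r_n$ up to errors as in the Claim.

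Then there is a field $u$ with a wet gradient such that, along a subsequence, $h_nu_n\rightharpoonup hu$ and

$$b(h_n)u_n\to b(h)u,\qquad b(h_n)\nabla u_n\rightharpoonup b(h)\nabla u\qquad\text{in }L^2(\Omega_T)\tag{5.2}$$

for all such $b$. The limit satisfies $(\mathrm M_b)$ for these $b$. The quantities $\int_0^T\mathcal D$ and, for almost every $t$, $E(t)$ are lower semicontinuous along the subsequence.

*Proof.* Let $\xi$ be a weak $L^2$ limit of $\sqrt{h_n}u_n$. Put $u=\xi/\sqrt h$ on $\{h>0\}$, and $u=0$ elsewhere. Then $h_nu_n\rightharpoonup\sqrt h\,\xi=hu$.

On the set where $h_n\in\operatorname{supp}b$, the field $u_n$ is bounded in $L^\infty L^2$, $\nabla h_n$ is bounded in $L^4(\Omega_T)$, and $\nabla u_n$ and $\Sigma_n$ are bounded in $L^2(\Omega_T)$. By (1.3), $b(h_n)h_nu_n$ is therefore bounded in $L^2W^{1,4/3}$. The same bounds show that $F_b$ and $f_b$ are bounded in $L^1(\Omega_T)$. So $\partial_t(b(h_n)h_nu_n)$ is bounded in $L^1H^{-3}$.

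Since $W^{1,4/3}\Subset L^2$ for $d\le3$, we get $b(h_n)h_nu_n\to b(h)hu$ in $L^2(\Omega_T)$. Replacing $b(s)$ by $b(s)/s$ gives the first part of (5.2).

Define $\nabla u$ on $\{h>0\}$ as a weak $L^2$ limit of $\sqrt{h_ng(h_n)}\nabla u_n$, divided by $\sqrt{hg(h)}$. This gives the second part of (5.2), and (1.3) passes to the limit.

Now $b(h_n)\Sigma_n$, $b'(h_n)\Sigma_n$ and $b'(h_n)h_n^2\operatorname{div}u_n$ converge weakly in $L^2$ to the corresponding expressions in $(h,u)$. The fields $\nabla h_n$ and $\chi_k(h_n)u_n$ converge strongly in $L^2$, and $P_b(h_n)$ converges boundedly. So every term of $(\mathrm M_b)$ converges.

By (5.2) we may assume $u_n\to u$ almost everywhere on $\{h>0\}$. The last assertion then follows from Fatou's lemma and weak lower semicontinuity. ∎

## 6. Proof of Theorem 1

**Parts (a) and (b).** Apply Lemmas 8 and 9 to the sequence of Section 4. Together with Section 4.3, they give (a).

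If $r>0$, then $u_n$ is bounded in $L^2(\Omega_T)$ by (4.4). By (5.2), any weak limit agrees with $u$ on $\{h>0\}$. In this case we pass to a weakly convergent subsequence and redefine $u$ on $\{h=0\}$ as its limit. This does not affect (a).

The second estimate in (1.4) follows from (4.3). For the first, note that $|S_n|\to0$ implies
$$1_{S_n^c}\chi_k(h_n)A(h_n)^{1/2}Du_n\rightharpoonup\chi_k(h)A(h)^{1/2}Du,\qquad1_{S_n^c}\sqrt r\,u_n\rightharpoonup\sqrt r\,u$$
in $L^2(\Omega_T)$. Take the lower limit in (4.1), and then let $k\to\infty$.

**Part (c), first step: in case (i), $(\mathrm M_b)$ holds for $b=\theta_k$.** The terms containing $b'$ converge as in Lemma 9, because $b'\in C_c^\infty(0,\infty)$. The pressure $P_b(h_n)$ converges boundedly, and $b(h_n)u_n\rightharpoonup b(h)u$.

It remains to treat $b(h_n)$ times $h_nu_n$, $h_nu_n\otimes u_n$ and $\Sigma_n$. By (A),

$$|A(s)\xi|^2\le a\,s(1+s)\,A(s)\xi:\xi.\tag{6.1}$$

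So (4.4) and (5.1) give
$$\iint_{\Omega_T\cap\{h_n\le\delta\}}\big(h_n|u_n|+h_n|u_n|^2+|\Sigma_n|\big)\le C\sqrt\delta .$$
By (1.4), the same bound holds for $(h,u)$.

Write $b=b\chi_j+b(1-\chi_j)$ with $j\ge2k$. The terms with $b\chi_j$ converge by Lemma 9. The others are $O(j^{-1/2})$ in $L^1$, uniformly in $n$. Let $n\to\infty$ and then $j\to\infty$.

**Part (c), second step: removal of the cutoff.** Take $b=\theta_k$ in case (i) and $b=\chi_k$ in case (ii). In case (ii), $h>0$ almost everywhere, since $U(0)=\infty$. Thus in both cases $b(h)\to1$ and $b'(h)\to0$ almost everywhere as $k\to\infty$.

By (6.1) and (1.4), $\Sigma/(1+h)\in L^2(\Omega_T)$. In particular $\Sigma\in L^1(\Omega_T)$. With (4.6), dominated convergence handles every term that does not contain $b'$.

The two terms containing $b'$ are bounded by
$$C\Big(Rh|u||\operatorname{div}u|+\frac{|\Sigma||\nabla h|}h\Big).\tag{6.2}$$
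On $\{h\ge1\}$ this function is integrable, since $\sqrt hu$, $\sqrt h\nabla u$, $\Sigma/h$ and $\nabla h$ are square integrable there. This settles case (i), where $b'$ vanishes on $[0,1]$.

In case (ii) we must also consider $\{h<1\}$. Repulsivity gives $g(s)(U''(s)+a)\ge cs^{-2}$ for small $s$. Hence $\nabla h/h\in L^2(\Omega_T)$, and the second term of (6.2) is integrable. For the first term, use $u,\ h\nabla u\in L^2(\{h<1\})$ if $r>0$. If instead $A(s)\ge s/a$, use $\sqrt hu,\ \sqrt hDu\in L^2$. Dominated convergence now gives $(\mathrm M_1)$.

Finally, $|u||\nabla h|\in L^1(\Omega_T)$. In case (i) this follows from $u\in L^2$, and in case (ii) from $\sqrt hu,\ \nabla h/\sqrt h\in L^2$. Also $h\nabla u$ and $h\nabla^2h$ are integrable by (1.4). Taking $b(s)=s\chi_k(s)$ in (1.3) and letting $k\to\infty$ gives the two product rules. ∎

## 7. Proofs of Corollary 2 and Theorem 3

*Proof of Corollary 2.* Divide the momentum equation in (1.1) by $\sigma$. We obtain (1.2) with $R=\mathrm{Re}/\sigma$, $\nu=\nu_0/\sigma$, $r=1/(\beta\sigma)$ and
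$$A(s)\xi=2s(\xi+\operatorname{tr}\xi\,I),\qquad\sigma U(s)=\frac\alpha{3s^3}-\frac1{2s^2}+\frac1{6\alpha^2}.$$
Hypotheses (A) and (U) hold, $U$ is repulsive, and $A(s)\ge2s$. So case (ii) of Theorem 1 applies.

The estimates (1.4) give $h^{-1}\in L^\infty L^3$ and $h^{-2}\nabla h\in L^2(\Omega_T)$. Thus $h^{-1}\in L^2H^1$. Hölder's inequality then gives
$$u\in L^\infty L^{3/2},\qquad \nabla u\in L^2L^{6/5},\qquad \nabla^2h\in L^2L^{3/2}.$$
The functions $|u||\nabla h|/h$ and $|\nabla h|^2/h$ are integrable. We may therefore take $b=\chi_k$ in (1.3) and let $k\to\infty$. This shows that the wet gradients are ordinary weak derivatives.

For the cube, extend $h_0$ evenly in every variable. Extend the $i$-th component of $u_0$ oddly in $x_i$ and evenly in the other variables. The Galerkin ODE, the heat semigroup, the flow (2.6) and all limits preserve these symmetries. Hence $u\cdot\mathbf n=\partial_{\mathbf n}h=0$ in the sense of traces.

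A smooth test field on the closed cube with $\psi\cdot\mathbf n=0$ has a Lipschitz symmetric extension. This extension can be used in $(\mathrm M_1)$, by mollification. The resulting identity on the cube is the weak form of the momentum equation with zero tangential stress.

If $d=1$, then $h\in L^\infty H^1$ and $h^{-1/2}\in L^\infty W^{1,1}$. So $h$ is bounded above and away from zero, and (1.4) gives all the regularity required in [1, Definition 3.1]. ∎

*Proof of Theorem 3.* In both cases the bounds (1.4) are uniform in $n$, and $h_nu_n$ is bounded in $L^2L^{3/2}$. So $\partial_th_n$ is bounded in $L^2H^{-2}$, and Lemma 8 applies.

(a) Apply Lemma 9 with zero errors. The estimates (1.4) pass to the limit as in Section 6. The second step of part (c) then gives $(\mathrm M_1)$ and the product rules, with $r=0$.

(b) Since $r>0$, a subsequence of $u_n$ converges weakly in $L^2(\Omega_T)$ to some $u$. Then $h_nu_n\rightharpoonup hu$, which gives the continuity equation.

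Fix $b\in C_c^\infty(0,\infty)$. The fields $u_n$, $\sqrt{R_nh_ng(h_n)}\,\nabla u_n$ and $\sqrt{R_nh_0}\,u_{0,n}$ are bounded in $L^2$. Hence every term of $(\mathrm M_b)$ carrying the factor $R_n$ is $O(\sqrt{R_n})$.

The fields $\sqrt{\nu_n}A(h_n)^{1/2}Du_n$ are bounded in $L^2$. If $\nu=0$, the viscous terms therefore tend to zero. If $\nu>0$, a weak limit of these fields defines $Du$ on $\{h>0\}$, with
$$b(h_n)Du_n\rightharpoonup b(h)Du,\qquad A(h)^{1/2}Du\in L^2(\Omega_T).$$
The symmetric part of (1.3) passes to the limit because $\nabla h_n$ converges strongly.

The remaining terms converge by Lemma 8. Thus $(\mathrm M_b)$ holds with $R=0$. By Fatou's lemma, $U(h)\in L^\infty L^1$ and $\nabla h/h\in L^2(\Omega_T)$. Also $\Sigma/(1+h)\in L^2(\Omega_T)$. With $u\in L^2$, these are all the bounds needed to remove the cutoff as in Section 6 when $R=0$. ∎
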